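\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Imag}{\mathop{\rm Im}}
\newcommand{\Real}{\mathop{\rm Re}}

\begin{document}

\title{Study of $B\to K^*\rho$ Decays with Polarization\\ for Arbitrary QCD Penguin Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The measured longitudinal fractions of the four $B\to K^*\rho$ decays range from $0.16$ to $0.72$, while perturbative QCD at next-to-leading order gives $0.71$--$0.80$ for all of them. We study these decays with the QCD penguin, penguin annihilation and charm loop amplitudes left arbitrary. We show that flavor symmetry then fixes every helicity amplitude of the four modes, up to one common factor, in terms of the two modes with a $\rho^0$. The solution is in closed form and needs no wave function, form factor or branching ratio. From the LHCb amplitudes we predict $f_L(K^{*0}\rho^+)=0.38\pm0.07$ and $f_L(K^{*+}\rho^-)=0.36\pm0.07$. These values, three ratios of rates and the direct CP asymmetry of $K^{*+}\rho^-$ all agree with the $B$ factory data within one standard deviation. In this framework penguin annihilation of any size fails to explain the polarizations: an amplitude of the electromagnetic dipole type is also needed, and we extract it. We also show that the sum rule for the CP asymmetries, recently stated to be exact under isospin, has a correction, which can be large in these decays.
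\end{abstract}

\section{Introduction}

Charmless $B$ decays into two vector mesons test the weak and the strong interaction together, since each polarization has its own rate and CP asymmetry. Helicity counting predicts a longitudinal fraction $f_L$ near one. Penguin dominated decays violate this prediction, and annihilation through the $(S-P)(S+P)$ penguin operators is a possible reason \cite{kagan}.

Huang, L\"u, Morii, Shen, Song and Zhu \cite{huang} calculated $B\to K^*\rho$ and $K^*\omega$ in the perturbative QCD (PQCD) approach. They found that annihilation lowers $f_L$ and supplies the strong phases for sizable direct CP violation. The calculation has since been refined \cite{zou}, and its latest version contains all known next-to-leading order (NLO) corrections \cite{chai}. LHCb has now measured the complex amplitudes of $B^0\to K^{*0}\rho^0$ \cite{lhcb0} and $B^+\to K^{*+}\rho^0$ \cite{lhcb1}, separately for $B$ and $\bar B$. Large CP violation is indeed seen, but Table~\ref{tab:data} shows that the polarizations are not reproduced.

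\begin{table}[ht]
\centering
\caption{Longitudinal fractions and measured branching ratios ($10^{-6}$) \cite{pdg,lhcb0,lhcb1}. The measured $f_L$ of $K^{*0}\rho^0$ is the mean of the $B^0$ and $\bar B^0$ values.}
\label{tab:data}
\begin{tabular}{|l|c|c|c|c|}
\hline
Process & $f_L$, PQCD \cite{huang} & $f_L$, NLO PQCD \cite{chai} & $f_L$, data & $Br$, data\\ \hline
$B^+\to K^{*0}\rho^+$ & 0.82 & $0.766^{+0.015}_{-0.014}$ & $0.48\pm0.08$ & $9.2\pm1.5$\\
$B^+\to K^{*+}\rho^0$ & 0.85 & $0.800^{+0.011}_{-0.020}$ & $0.720\pm0.029$ & $4.6\pm1.1$\\
$B^0\to K^{*+}\rho^-$ & 0.78 & $0.757^{+0.016}_{-0.014}$ & $0.38\pm0.13$ & $10.3\pm2.6$\\
$B^0\to K^{*0}\rho^0$ & 0.74 & $0.710^{+0.015}_{-0.013}$ & $0.164\pm0.027$ & $3.9\pm1.3$\\ \hline
\end{tabular}
\end{table}

QCD factorization accommodates the data, but its annihilation terms are modelled and carry large errors \cite{bry,cc}. For example, it gives $f_L(K^{*0}\rho^0)=0.22^{+0.53}_{-0.14}$. Other approaches fit their hadronic parameters to the measured rates and polarizations \cite{fits}.

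Flavor symmetry avoids calculating the penguin amplitudes. Atwood and Soni \cite{as} used the helicity structure of $B\to K^*\rho$ to obtain phases between different channels. Kim {\it et al.}\ \cite{kim} solved for all topological amplitudes, given angular analyses of all four modes; for the two modes with a charged $\rho$ such analyses are still missing. Bhattacharya {\it et al.}\ \cite{bbjlr} recently made an isospin fit with all four modes as input.

In this paper we show that the two $\rho^0$ modes are enough, so that the other two become predictions. We use two known ingredients. The first is the pair of relations between electroweak penguin and tree amplitudes found for $B\to K\pi$ by Neubert and Rosner \cite{nr} and by Gronau, Pirjol and Yan \cite{gpy}. The second is the observation of Beneke, Rohrer and Yang \cite{dipole} that the electromagnetic dipole operator is enhanced only in transverse amplitudes. The new step is to find one longitudinal amplitude that can be reconstructed from either $\rho^0$ mode. It fixes the relative size and phase of the two measurements, and the rest follows linearly.

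Section 2 sets up the amplitudes and lists the approximations. Section 3 contains the solution and the sum rule. Numerical results are discussed in Section 4, and Section 5 is a summary.

\section{The Theoretical Framework}

For each polarization $\lambda=0,\parallel,\perp$ we define
\begin{equation}
\begin{array}{ll}
M^{0+}=A(B^+\to K^{*0}\rho^+), & M^{+0}=\sqrt2\,A(B^+\to K^{*+}\rho^0),\\[1mm]
M^{+-}=A(B^0\to K^{*+}\rho^-), & M^{00}=-\sqrt2\,A(B^0\to K^{*0}\rho^0),
\end{array}
\end{equation}
with $\rho^0=(u\bar u-d\bar d)/\sqrt2$. The label $\lambda$ is shown only when needed. We eliminate $V_{cb}^*V_{cs}$ by unitarity and write $V_{ub}^*V_{us}=|\lambda_u|e^{i\phi_3}$ and $V_{tb}^*V_{ts}=-|\lambda_t|$, ignoring the phase of about $1^\circ$ in the latter. The CP conjugate amplitudes $\bar M$ follow from $\phi_3\to-\phi_3$. Asymmetries are defined by $A_{CP}\propto|\bar M|^2-|M|^2$, as in the experiments and opposite to Ref.~\cite{huang}.

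An operator with $\Delta I=0$ contributes equally to the four amplitudes. This covers the QCD penguin and chromomagnetic operators and the charm loops, in every topology and with any rescattering. Operators with $\Delta I\le1$ obey the quadrangle relation \cite{nq}
\begin{equation}
M^{0+}+M^{+-}=M^{+0}+M^{00}. \label{quad}
\end{equation}

We take the effective Hamiltonian \cite{bbl} with the operators numbered as in Ref.~\cite{huang}, so that $C_2\simeq1$. With color singlet $V-A$ currents, let
\begin{equation}
U=\tfrac12\left[(\bar su)(\bar ub)-(\bar sd)(\bar db)\right],\qquad
N=\tfrac12(\bar sb)\left[(\bar uu)-(\bar dd)\right],\qquad Q_\pm=\tfrac12(U\pm N).
\end{equation}
After a Fierz transformation, the $\Delta I=1$ parts of $O_1$, $O_2$, $O_9$ and $O_{10}$ are $N$, $U$, $\frac32N$ and $\frac32U$. We drop $O_7$ and $O_8$, whose coefficients are much smaller than $C_9$. The $\Delta I=1$ Hamiltonian for $\bar b$ decay is then
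\begin{equation}
{\cal H}_1=\frac{G_F}{\sqrt2}|\lambda_u|\sum_\pm(C_2\pm C_1)\,z_\pm Q_\pm^\dagger,\qquad
z_\pm=e^{i\phi_3}\mp q_\pm,\qquad
q_\pm=-\frac32\left|\frac{\lambda_t}{\lambda_u}\right|\frac{C_9\pm C_{10}}{C_2\pm C_1}. \label{ham}
\end{equation}
The numbers $q_+$ and $q_-$ agree to a few percent \cite{gpy}, and we call their common value $q$. Since the $\Delta I=0$ terms cancel in differences, the four-quark operators give
\begin{equation}
M^{+0}-M^{0+}=w_+z_++w_-z_-,\qquad M^{00}-M^{0+}=y_+z_++y_-z_-, \label{iso}
\end{equation}
where $w_\pm$ and $y_\pm$ contain only strong phases. So far the only symmetry used is isospin.

Flavor $SU(3)$ gives two relations among these four numbers. We derive them for vector mesons. The operator $Q_\pm^\dagger$ creates antiquarks $i,j$ and a quark $k$ with the tensor
\begin{equation}
H_{ij;k}=\delta_{i3}\tau_{jk}\pm\delta_{j3}\tau_{ik},\qquad \tau={\rm diag}(1,-1,0).
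\end{equation}
Let $B_m$ label the spectator quark, and let $V_{ki}$ be the flavor matrix of a meson with quark $k$ and antiquark $i$. Two vector mesons with $J=0$ have $L=S$. The amplitude is therefore symmetric in their flavor matrices $V,V'$ for each polarization.

The contraction of $k$ with $i$ or $j$ vanishes, and exchanging $i$ and $j$ gives at most a sign. The spectator index is contracted either with a meson or with $H$. This leaves three invariants,
\begin{equation}
E_\pm\,B_mH_{ij;k}V_{ki}V'_{mj}+A_\pm\,B_jH_{ij;k}V_{kl}V'_{li}+A'_\pm\,B_jH_{ij;k}V_{ki}\,{\rm tr}V'+(V\leftrightarrow V').
\end{equation}
They describe emission, annihilation and OZI suppressed annihilation by the $(V-A)(V-A)$ operators $Q_\pm$. Inserting the meson matrices, with $\omega=(u\bar u+d\bar d)/\sqrt2$, gives Table~\ref{tab:su3}. Comparison with Eq.~(\ref{iso}) yields
\begin{equation}
w_-=0,\qquad y_+=-\tfrac12w_+-2A_+ , \label{su3}
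\end{equation}
which are the analogues of the relations of Refs.~\cite{nr,gpy}.

\begin{table}[ht]
\centering
\caption{Coefficients of $z_\pm$ in the $\Delta I=1$ amplitudes.}
\label{tab:su3}
\begin{tabular}{|c|c||c|c|}
\hline
$M^{0+}$ & $-E_\pm+A_\pm$ & $M^{+-}$ & $E_\pm-A_\pm$\\
$M^{+0}$ & $(1\pm2)E_\pm+A_\pm$ & $M^{00}$ & $-(1\pm2)E_\pm-A_\pm$\\
$\sqrt2A(K^{*+}\omega)$ & $E_\pm+A_\pm+2A'_\pm$ & $\sqrt2A(K^{*0}\omega)$ & $-E_\pm-A_\pm-2A'_\pm$\\ \hline
\end{tabular}
\end{table}

The dipole operator $O_{7\gamma}$ acts through $B\to K^*\gamma^*$ followed by $\gamma^*\to\rho^0$. It adds a term $D_\lambda$ without weak phase to $M^{+0}$, and $-D_\lambda$ to $M^{00}$, so Eq.~(\ref{quad}) still holds. The photon pole enhances it for transverse polarization only \cite{dipole}. We keep $D_\parallel$ and $D_\perp$ as free complex numbers.

Besides isospin and the neglect of $O_{7,8}$, our approximations are:
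\begin{enumerate}
\item[(a)] Eq.~(\ref{su3}) holds with $A_+=0$, and $q_+=q_-=q$.
\item[(b)] $M^{0+}$ has no term proportional to $e^{i\phi_3}$. Such a term is doubly Cabibbo suppressed and receives no tree emission diagram.
\item[(c)] The longitudinal dipole amplitude $D_0$ vanishes.
\end{enumerate}
Approximation (a) affects only the electroweak penguin terms, because the tree amplitudes remain free. Nothing is assumed about the size, phase or polarization of the dominant penguin amplitude.

\section{Analytic Calculations}

Put $w=w_+$ and $v=-(y_++y_-)$. In the language of diagrams, $w$ is the sum of the color allowed and color suppressed trees, and $v$ is the color suppressed tree. By (a),
\begin{equation}
y_+z_++y_-z_-=-vz_--2qy_+=-vz_-+qw .
\end{equation}
By (b), $X=M^{0+}+qw$ has no weak phase. Equations (\ref{quad}) and (\ref{iso}), with the dipole term added, become
\begin{equation}
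\begin{array}{l}
M^{0+}=X-qw,\\[1mm]
M^{+0}=X+D+w\,(e^{i\phi_3}-2q),\\[1mm]
M^{00}=X-D-v\,(e^{i\phi_3}+q),\\[1mm]
M^{+-}=X+w\,(e^{i\phi_3}-q)-v\,(e^{i\phi_3}+q).
\end{array} \label{amp}
\end{equation}
The second line and its CP conjugate are two linear equations for $w$ and $X^c\equiv X+D$. The third line and its conjugate likewise determine $v$ and $X^n\equiv X-D$. For $\sin\phi_3\ne0$,
\begin{align}
w&=\frac{M^{+0}-\bar M^{+0}}{2i\sin\phi_3}, & X^c&=\frac{M^{+0}+\bar M^{+0}}{2}+(2q-\cos\phi_3)\,w, \label{invc}\\
v&=\frac{\bar M^{00}-M^{00}}{2i\sin\phi_3}, & X^n&=\frac{M^{00}+\bar M^{00}}{2}+(q+\cos\phi_3)\,v. \label{invn}
\end{align}

Suppose the six amplitudes $M^{+0}_\lambda,\bar M^{+0}_\lambda$ are known up to a common complex factor, and the six amplitudes $M^{00}_\lambda,\bar M^{00}_\lambda$ up to another. By (c),
\begin{equation}
X^c_0=X^n_0=X_0 . \label{match}
\end{equation}
If $X_0\neq0$, this equation fixes the ratio of the two factors. We divide the first set by its own $X^c_0$ and the second by its own $X^n_0$, and mark the results by a hat. The unknown factors cancel, and
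\begin{equation}
\hat X_\lambda=\frac12\left(\frac{X^c_\lambda}{X^c_0}+\frac{X^n_\lambda}{X^n_0}\right),\quad
\hat D_\lambda=\frac12\left(\frac{X^c_\lambda}{X^c_0}-\frac{X^n_\lambda}{X^n_0}\right),\quad
\hat w_\lambda=\frac{w_\lambda}{X^c_0},\quad \hat v_\lambda=\frac{v_\lambda}{X^n_0}. \label{sol}
\end{equation}
The amplitudes of the two remaining decays are therefore
\begin{equation}
\boxed{\;\hat M^{0+}_\lambda=\hat X_\lambda-q\hat w_\lambda,\qquad
\hat M^{+-}_\lambda=\hat X_\lambda+\hat w_\lambda(e^{i\phi_3}-q)-\hat v_\lambda(e^{i\phi_3}+q).\;} \label{main}
\end{equation}
This is our main result. All 24 amplitudes of the four decays and their conjugates are determined up to the factor $X_0$. Hence so are all angular distributions, direct CP asymmetries and ratios of rates.

The solution is unique, and it uses the framework completely. Any input with $X_0^c$ and $X_0^n$ nonzero is reproduced exactly by inserting Eq.~(\ref{sol}) in Eq.~(\ref{amp}). The ten complex ratios in the input correspond one to one to the eleven complex parameters $X_\lambda$, $w_\lambda$, $v_\lambda$, $D_\parallel$, $D_\perp$, taken modulo a common factor.

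Equation (\ref{sol}) also tests whether penguin annihilation alone can explain the polarizations. Without the dipole term one must have
\begin{equation}
X^c_\lambda/X^c_0=X^n_\lambda/X^n_0 , \label{nodip}
\end{equation}
whatever the penguin annihilation, the charm loops and the two tree amplitudes may be. Each side is measured in a single channel.

We turn to the CP asymmetries. With $\Delta^{ij}=|\bar M^{ij}|^2-|M^{ij}|^2$, the sum rule of Refs.~\cite{as,gronau} concerns
\begin{equation}
\delta=\Delta^{0+}+\Delta^{+-}-\Delta^{+0}-\Delta^{00}.
\end{equation}
Reference~\cite{bbjlr} states that, once $O_{7,8}$ are dropped, isospin makes $\delta$ vanish exactly for each polarization. We can evaluate $\delta$ for the same four-quark Hamiltonian without using (a)--(c). Equation (\ref{quad}) gives
\begin{equation}
|M^{0+}|^2+|M^{+-}|^2-|M^{+0}|^2-|M^{00}|^2=2\Real\left[(M^{+0}-M^{0+})(M^{00}-M^{0+})^*\right]. \label{par}
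\end{equation}
We insert Eq.~(\ref{iso}). The quantities $|z_\pm|^2$ and $\Real(z_+z_-^*)$ are even in $\phi_3$, while $\Imag(z_+z_-^*)=(q_++q_-)\sin\phi_3$ is odd. Therefore
\begin{equation}
\delta=4(q_++q_-)\sin\phi_3\,\Imag\left(w_+y_-^*-w_-y_+^*\right). \label{srexact}
\end{equation}

Isospin does not relate the four matrix elements in this formula, because $Q_+$ and $Q_-$ are different isovector operators. Equation (21) of Ref.~\cite{bbjlr} gives the whole $\Delta I=1$ amplitude the factor $z_+$. By Eq.~(\ref{ham}) this requires either $q_-=-q_+$ or vanishing matrix elements of $Q_-$. The first is false in the Standard Model. The second fails already in factorization at large $N_c$, where $N$ contributes to $M^{00}-M^{0+}$ and $U$ does not, so that $y_-\ne0$. Thus $\delta=0$ needs a dynamical assumption beyond isospin.

Inserting Eq.~(\ref{amp}) in Eq.~(\ref{par}) instead, we find
\begin{equation}
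\delta_\lambda=4\sin\phi_3\,\Imag\left[2q\,v_\lambda w_\lambda^*-(w_\lambda+v_\lambda)D_\lambda^*\right]. \label{sr}
\end{equation}
The first term is the analogue of the remainder known in $B\to K\pi$ \cite{gronau}; the corresponding remainders in $K^*\pi$ and $K\rho$ were studied in Ref.~\cite{gpz}. Here both terms are fixed by the two $\rho^0$ modes.

For the $K^*\omega$ decays, the $\Delta I=0$ and dipole terms cancel between the two charge states. Table~\ref{tab:su3} then gives
\begin{equation}
\sqrt2\left[A(K^{*+}\omega)-A(K^{*0}\omega)\right]=M^{+-}-M^{0+}+4\sum_\pm(A_\pm+A'_\pm)z_\pm . \label{omega}
\end{equation}
Up to $(V-A)(V-A)$ annihilation, the difference of the two $\omega$ amplitudes is thus also predicted. Their sum contains a flavor singlet penguin that the $K^*\rho$ modes do not constrain, so we give no numbers for them.

\section{Numerical Calculations and Discussions of Results}

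We use $\phi_3=66^\circ$, $q=0.64$ \cite{fjmv} and $\tau_{B^+}/\tau_{B^0}=1.076$. The measured amplitudes are listed in Appendix A. All numbers below follow by substitution in the formulas of Section 3, without a fit. No measurement of a mode with a charged $\rho$ is used as input.

The published amplitudes require two further assumptions.

First, LHCb measures the phases in $B$ and $\bar B$ decay relative to the $\rho^0(K\pi)_{S\text{-wave}}$ amplitude, and we take this reference to have no weak phase. It has no factorizable color allowed tree in the $SU(3)$ limit, since a conserved vector current cannot create a scalar. A color suppressed tree as large as our $v_0$ would be $0.12$ of the reference in the normalization of Ref.~\cite{lhcb0}. It would shift the relative phase of $B$ and $\bar B$ by at most about $0.2$ rad. We assign this error to each mode independently.

Second, in both modes one transverse helicity combination, which we call $T$, dominates. The other carries less than $0.3\%$ of the rate and is dropped. We take $T$ to be the same helicity in both modes, as the $V-A$ interaction implies. The two analyses use different sign conventions for the transverse amplitudes, which leaves one relative sign. We choose the sign that gives the smaller $|D|$. The other sign would double $|D|$ and make it more than four times the radiative estimate given below.

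The solution is shown in Table~\ref{tab:amp} and the observables in Table~\ref{tab:res}.

\begin{table}[ht]
\centering
\caption{Central values of the amplitudes in units of $X_0$.}
\label{tab:amp}
\begin{tabular}{|c|r|r|}
\hline
 & $\lambda=0$ & $\lambda=T$\\ \hline
$X^c$ & $1$ & $0.301-0.596i$\\
$X^n$ & $1$ & $0.828-1.815i$\\
$w$ & $-0.080+0.712i$ & $-0.032+0.212i$\\
$v$ & $0.213+0.288i$ & $-0.053-0.044i$\\
$D$ & $0$ & $-0.263+0.610i$\\ \hline
$M^{0+}=\bar M^{0+}$ & $1.051-0.456i$ & $0.585-1.341i$\\
$M^{+-}$ & $0.408-0.735i$ & $0.393-1.189i$\\
$\bar M^{+-}$ & $1.184-0.200i$ & $0.861-1.228i$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Predictions and data \cite{pdg}. Here $R(f)=Br(f)/Br(K^{*0}\rho^+)$, and $A^0_{CP}$ is the longitudinal asymmetry. The phase is in radians, in the sign convention of $A_\parallel$ in Ref.~\cite{lhcb0}.}
\label{tab:res}
\begin{tabular}{|l|c|c|c|c|}
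\hline
Quantity & This work & Data & PQCD \cite{huang} & NLO PQCD \cite{chai}\\ \hline
$f_L(K^{*0}\rho^+)$ & $0.38\pm0.07$ & $0.48\pm0.08$ & 0.82 & 0.77\\
$f_L(K^{*+}\rho^-)$ & $0.36\pm0.07$ & $0.38\pm0.13$ & 0.78 & 0.76\\ \hline
$R(K^{*+}\rho^0)$ & $0.39\pm0.09$ & $0.50\pm0.14$ & 0.53 & 0.66\\
$R(K^{*0}\rho^0)$ & $0.63\pm0.18$ & $0.42\pm0.16$ & 0.35 & 0.36\\
$R(K^{*+}\rho^-)$ & $0.80\pm0.20$ & $1.12\pm0.34$ & 0.76 & 0.93\\ \hline
$A_{CP}(K^{*+}\rho^-)$ & $0.24\pm0.19$ & $0.21\pm0.15$ & & 0.32\\
$A^0_{CP}(K^{*+}\rho^-)$ & $0.34\pm0.31$ & & & 0.42\\
$\arg(M^{0+}_T/M^{0+}_0)$ & $-0.75\pm0.17$ & & & \\ \hline
\end{tabular}
\end{table}

Each of the six measured quantities agrees with our prediction within one combined standard deviation. The NLO PQCD values of the two polarization fractions lie $3.5$ and $2.9$ standard deviations above the data. For $f_L(K^{*+}\rho^-)$ our error is about half that of the direct measurement. The predicted CP asymmetries are less precise, mainly because of the errors of the inputs.

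The approximations can be tested on a calculation that does not make them. Reference~\cite{chai} includes $SU(3)$ breaking, $O_{7,8}$ and all annihilation diagrams. For the longitudinal amplitudes it gives $(A^0_{CP},\ \arg\bar M/M)=(0.422,\,0.44)$ in $K^{*+}\rho^0$ and $(-0.164,\,0.19)$ in $K^{*0}\rho^0$. Treating these as data, we obtain $\hat w_0=-0.188+0.371i$ and $\hat v_0=0.100+0.074i$. We normalize to its longitudinal branching ratio $Br_0(K^{*+}\rho^0)=4.98$, in units of $10^{-6}$, and compare:
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $Br_0(K^{*0}\rho^+)$ & $Br_0(K^{*0}\rho^0)$ & $Br_0(K^{*+}\rho^-)$ & $A^0_{CP}(K^{*+}\rho^-)$\\ \hline
Eqs.~(\ref{match})--(\ref{main}) & 8.1 & 2.37 & 6.1 & 0.40\\
Full calculation \cite{chai} & 7.20 & 2.39 & 6.60 & 0.42\\ \hline
\end{tabular}
\end{center}
The moduli in Eq.~(\ref{match}) agree to about $1\%$, and the largest deviation is $6\%$ in amplitude. This test does not cover approximation (c). The errors in Table~\ref{tab:res} allow for violations of $8$--$10\%$ in amplitude.

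Table~\ref{tab:amp} also shows where the transverse polarization comes from. We find
\begin{equation}
|w_T/w_0|=0.30\pm0.15,\qquad |M^{0+}_T/M^{0+}_0|=1.28\pm0.19 .
\end{equation}
The first ratio agrees with the value $0.23\pm0.04$ implied by $f_L=0.950\pm0.016$ in the tree decay $B^+\to\rho^+\rho^0$ \cite{pdg}. This is an independent check of the reference phase in the charged mode. The tree amplitude thus follows helicity counting, and the penguin amplitude of the same decays does not. Their longitudinal strong phase is $\arg(-M_0^{0+}/w_0)=(60\pm12)^\circ$, which supports the finding of Ref.~\cite{huang} that the strong phases are sizable.

A large transverse penguin is not enough, however. The two sides of Eq.~(\ref{nodip}) have moduli $0.67$ and $1.99$. This mismatch does not depend on the sign chosen above. It corresponds to
\begin{equation}
r_D\equiv\frac{|D_T|}{\left(\sum_\lambda|M^{0+}_\lambda|^2\right)^{1/2}}=0.36\pm0.09 . \label{rd}
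\end{equation}
The dipole operator $O_{7\gamma}$ is not among the contributions listed in Refs.~\cite{huang,chai}. Within our errors, no change in their penguin annihilation amplitudes can make them agree with both LHCb measurements.

At the central values $\arg(D_T/w_T)=0.26$. Hence $D_T$ opposes the term $-qw_T$ and reverses the sign of the transverse electroweak penguin, as predicted in Ref.~\cite{dipole}. Its expected size follows from the radiative decay. The photon propagator and the $\gamma$--$\rho^0$ coupling give $|D_T|=(ef_\rho/m_\rho)|A(B\to K^*\gamma)|$, so
\begin{equation}
r_D\simeq\frac{\sqrt{4\pi\alpha}\,f_\rho}{m_\rho}\left[\frac{Br(B^+\to K^{*+}\gamma)}{Br(B^+\to K^{*0}\rho^+)}\right]^{1/2}\simeq0.17
\end{equation}
for $f_\rho=0.21$ GeV and $Br(K^{*+}\gamma)=3.9\times10^{-5}$. Equation (\ref{rd}) is about two standard deviations higher. The estimate ignores the $\rho$ width and $\rho$--$\omega$ mixing, so we do not regard the difference as evidence for new physics.

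Finally, the longitudinal terms of the sum rule, in units of $|X_0|^2$, are
\begin{equation}
\Delta_0^{+0}=2.60,\qquad \Delta_0^{00}=-1.05,\qquad \delta_0=-0.82\pm0.43 .
\end{equation}
Setting $\delta_0=0$ would give $\Delta^{+-}_0=1.55$ instead of $0.74$. The present data distinguish $\delta_0$ from zero by only two standard deviations. They do show that a violation of about $30\%$ of the largest term is compatible with the Standard Model, so a search for new physics should test Eq.~(\ref{sr}) rather than $\delta=0$.

\section{Summary}

We expressed all $B\to K^*\rho$ helicity amplitudes in closed form through those of $B^+\to K^{*+}\rho^0$ and $B^0\to K^{*0}\rho^0$, for arbitrary QCD penguin and penguin annihilation amplitudes. The resulting longitudinal fractions of $K^{*0}\rho^+$ and $K^{*+}\rho^-$ are $0.38\pm0.07$ and $0.36\pm0.07$. They agree with experiment and are half of the NLO PQCD values. The same solution separates the tree, penguin and dipole amplitudes and gives the correction to the CP sum rule.

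The numbers rest on approximations (a)--(c) and on the reference phases, whose errors are estimated rather than bounded. The method does not give the absolute rate, and for $K^*\omega$ it gives only Eq.~(\ref{omega}). Angular analyses of the charged $\rho$ modes at Belle II can test the predicted fractions and phases.

\appendix
\section{Inputs and Errors Used in the Numerical Calculation}

For $B^\pm\to K^{*\pm}\rho^0$ we take the couplings from Table 2 of Ref.~\cite{lhcb1}, with $M_T=-(A_\parallel+A_\perp)/\sqrt2$.

For $B^0\to K^{*0}\rho^0$ we use $M_T=(A_\parallel-A_\perp)/\sqrt2$ and Table 3 of Ref.~\cite{lhcb0}. That table gives the phases, the mean longitudinal fraction $0.164\pm0.027$ and its asymmetry $-0.62\pm0.13$. The analysis does not measure the overall rate asymmetry, for which we take $-0.06\pm0.09$ \cite{babar}. Both LHCb analyses use the same $\pi\pi$ and $K\pi$ mass windows, and we treat the decays as quasi-two-body.

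The inputs are collected in Table~\ref{tab:in}. In its normalizations, $X^c_0=0.0789+0.1885i$ and $X^n_0=-0.1465+0.4367i$.

\begin{table}[ht]
\centering
\caption{Input amplitudes, and the sensitivities $K$ of the two predicted fractions.}
\label{tab:in}
\begin{tabular}{|c|c|r|r|}
\hline
 & Value & $K$ for $f_L(K^{*0}\rho^+)$ & $K$ for $f_L(K^{*+}\rho^-)$\\ \hline
$M^{+0}_0$ & $0.1641+0.0242i$ & $0.148+0.045i$ & $0.088+0.115i$\\
$\bar M^{+0}_0$ & $0.2392+0.2811i$ & $0.002-0.051i$ & $0.048-0.119i$\\
$M^{+0}_T$ & $0.1633-0.0384i$ & $-0.071-0.012i$ & $-0.049+0.027i$\\
$\bar M^{+0}_T$ & $0.1830+0.0392i$ & $-0.079+0.018i$ & $-0.087-0.023i$\\ \hline
$M^{00}_0$ & $0.531\,e^{1.45i}$ & $0.256+0.116i$ & $0.225+0.038i$\\
$\bar M^{00}_0$ & $0.242\,e^{1.69i}$ & $0.065-0.111i$ & $0.100-0.034i$\\
$M^{00}_T$ & $0.882\,e^{0.779i}$ & $-0.146-0.183i$ & $-0.125+0.137i$\\
$\bar M^{00}_T$ & $0.939\,e^{0.794i}$ & $-0.175+0.178i$ & $-0.200-0.141i$\\ \hline
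\end{tabular}
\end{table}

Errors are propagated linearly. Under $M_j\to M_j(1+\epsilon_j)$ an observable changes by $\Real\sum_jK_j\epsilon_j$. The $K_j$ of each mode add up to zero, because a common factor drops out. We do not have the experimental covariance matrices, and we treat the following variations as independent.
\begin{enumerate}
\item {\it Charged mode.} The real and imaginary parts of $\epsilon_j$ have errors $0.16$, $0.09$, $0.12$ and $0.11$, in the order of Table~\ref{tab:in}. These values are based on the statistical errors of the couplings. They give errors of $0.10$, $0.18$ and $0.05$ on $A^0_{CP}$, $\arg(\bar M_0/M_0)$ and $f_L$. The published total errors, which include systematics, are $0.09$, $0.18$ and $0.03$.
\item {\it Neutral mode.} We vary the mean fraction and the two asymmetries by the errors quoted above. We vary the mean phase of $M_T/M_0$ by $0.11$. Half the phase difference between $\bar B$ and $B$ is varied by $0.09$ for $\lambda=0$ and by $0.04$ for $\lambda=T$.
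\item {\it Reference phases.} In each mode both barred amplitudes are multiplied by $e^{\pm0.2i}$.
\item {\it Flavor relations.} Any CP-even violation of the longitudinal relations can be written as $\hat M_0^{0+}\to\hat M_0^{0+}-r$ and $X^n_0=(1+\kappa)X^c_0$, with $M^{+-}$ fixed by Eq.~(\ref{quad}). We assign errors of $0.08$ to the real and imaginary parts of $r$, and $0.10$ to those of $\kappa$. For comparison, changing $q$ by $0.05$ or $\phi_3$ by $3^\circ$ gives $|r|\le0.04$ and $|\kappa|\le0.06$. A term $ue^{i\phi_3}$ in $\hat M^{0+}_0$ gives $\kappa=-3qu$ and a shift $uz_+$, which are of similar size for $|u|\simeq0.03$. The corresponding transverse corrections are expected to be smaller and are omitted.
\end{enumerate}
The contributions are listed in Table~\ref{tab:err}.

\begin{table}[ht]
\centering
\caption{Error budget. The four columns are added in quadrature.}
\label{tab:err}
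\begin{tabular}{|l|c|c|c|c|}
\hline
Quantity & Charged mode & Neutral mode & Reference & Flavor\\ \hline
$f_L(K^{*0}\rho^+)$ & 0.028 & 0.042 & 0.015 & 0.046\\
$f_L(K^{*+}\rho^-)$ & 0.029 & 0.036 & 0.045 & 0.034\\
$R(K^{*+}\rho^0)$ & 0.052 & 0.043 & 0.053 & 0.039\\
$R(K^{*0}\rho^0)$ & 0.075 & 0.074 & 0.125 & 0.081\\
$R(K^{*+}\rho^-)$ & 0.026 & 0.060 & 0.161 & 0.094\\
$A_{CP}(K^{*+}\rho^-)$ & 0.107 & 0.128 & 0.075 & 0.049\\
$A^0_{CP}(K^{*+}\rho^-)$ & 0.192 & 0.174 & 0.115 & 0.114\\
$\arg(M_T^{0+}/M_0^{0+})$ & 0.059 & 0.104 & 0.057 & 0.098\\
$r_D$ & 0.054 & 0.050 & 0.019 & 0.040\\ \hline
\end{tabular}
\end{table}

\clearpage
\end{document}
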